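\documentclass[a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Qb}{\overline{Q}}

\title[The cokernel of the cylinder map]{Trisecant lines and the cokernel of the cylinder map on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(X\) be a cubic hypersurface of dimension \(n\geq 3\), possibly singular, over any field. We prove that for \(r>n/2\) the group \(\CH_r(X)\) is generated by families of lines and the class of a linear section. The cylinder map is therefore onto for \(n/2<r\leq n-2\) as soon as \(X\) has a zero-cycle of degree \(1\). For smooth \(X\) and \(r=n/2\) its cokernel has order at most \(3\), and we compute it for every smooth cubic fourfold. For \(n\geq 4\) and \(1\leq r\leq n-1\) the cokernel is always killed by \(3\), and vanishes if \(X\) has a one-cycle of degree \(1\). Examples show that, for every \(r\geq 1\), a rational point does not suffice when \(n\) is large.
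\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let \(k\) be a field, and let \(X\subset\PP^{n+1}_k\) be the zero scheme of a nonzero cubic form. Write \(F(X)\) for the scheme of lines on \(X\), and \(p\colon P\to F(X)\), \(q\colon P\to X\) for the universal line. Since \(p\) is flat and \(q\) is proper, the \emph{cylinder map}
\[
\psi=q_*p^*\colon \CH_{r-1}(F(X))\to\CH_r(X)
\]
is defined whatever the singularities of \(X\). Put \(h_X^j=c_1(\cO(1))^j\cap[X]\) and
\[
Q_r(X)\coloneqq\CH_r(X)/\operatorname{im}\psi,\qquad
\Qb_r(X)\coloneqq Q_r(X)/\ZZ\cdot h_X^{n-r}.
\]

The homological cylinder map of a complex Fano complete intersection is onto, by work of Shimada~\cite{Shimada} and Voisin~\cite{Voisin}. On Chow groups, Shen~\cite{Shen14,Shen19} showed that \(Q_1(X)=0\) for a smooth cubic of dimension \(n\geq3\) such that \(F(X)\) has a zero-cycle of degree \(1\). Colliot-Th\'el\`ene~\cite{CT} treated one-cycles on singular cubics over algebraically closed fields of characteristic zero. Mboro~\cite{Mboro} obtained results for \(r\)-cycles over algebraically closed fields when \(n\geq 2^r+1\). Our starting point is the theorem of Lyu~\cite{Lyu}: if \(X\) is smooth and has a one-cycle of degree \(1\), then \(Q_r(X)=0\) for \(1\leq r\leq n-2\).

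Some hypothesis is needed, as Benoist observed for the generic cubic (see the introduction of~\cite{Shen19}). In that example, however, only the linear sections are missed. This leaves open whether \(\Qb_r(X)\) always vanishes, and whether a rational point can replace the one-cycle. We show that the answers are affirmative above the middle dimension and negative in general.

\begin{theorem}[=Theorem~\ref{thm:main}]\label{intro:main}
Let \(X\) be a cubic hypersurface of dimension \(n\geq3\) over a field, not necessarily smooth. Let \(1\leq r\leq n-1\) and \((n,r)\neq(3,2)\).
\begin{enumerate}
\item The group \(Q_r(X)\) is killed by \(3\). It is zero if \(X\) has a one-cycle of degree \(1\).
\item If \(2r>n\), then \(\Qb_r(X)=0\). If moreover \(r\leq n-2\) and \(X\) has a zero-cycle of degree \(1\), then \(Q_r(X)=0\).
\item Let \(2r=n\), and let \(X\) be smooth with no one-cycle of degree \(1\). If some \(r\)-cycle has self-intersection prime to \(3\), then \(Q_r(X)=\Qb_r(X)\cong\ZZ/3\). Otherwise both conclusions of \textup{(2)} hold.
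\end{enumerate}
\end{theorem}

Part (1) contains Lyu's theorem, and adds singular cubics and the case \(r=n-1\). The pair \((3,2)\) is a true exception, already over \(\mathbb C\), see~\cite[Rem.~2.4]{Lyu}. The main content lies in (2) and (3). For two-cycles on fourfolds the answer is complete.

\begin{corollary}[=Corollary~\ref{cor:fourfold}]
Let \(X\) be a smooth cubic fourfold over a field. Then \(Q_2(X)=0\) if \(X\) has a one-cycle of degree \(1\), or if \(X\) has a zero-cycle of degree \(1\) and all two-cycles have self-intersection divisible by \(3\). In all other cases \(Q_2(X)\cong\ZZ/3\).
\end{corollary}

The inequality \(2r>n\) cannot be relaxed to \(2r\geq n\), and below the middle dimension the cokernel need not even be finite.

\begin{theorem}[=Theorem~\ref{thm:examples}]
Suppose that \(1\leq r\leq3\) and \(n\geq2r\), or that \(r\geq4\) and \(n\geq\binom{r+3}{3}-2\). Then there is a smooth cubic \(n\)-fold \(X\) with a rational point, over a field of characteristic zero, such that \(\Qb_r(X)\neq0\). For \(r=1\) and \(n\geq3\), one can arrange that \(\Qb_1(X)\) is infinite.
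\end{theorem}

We do not know whether such examples exist for the remaining pairs with \(2r\leq n\).

The proof of Theorem~\ref{intro:main} rests on the relations below. We write \(s(\Gamma)\in\CH_*(\Gamma)\) for the Segre class of the diagonal in \(\Gamma\times\Gamma\).

\begin{proposition}[see Proposition~\ref{prop:relations}]
Let \(n\geq 2\), and let \(\Gamma\subset X\) be a geometrically reduced subvariety of dimension \(r\geq1\) and degree \(e\). Then \(6\Gamma=(2e-3)\Gamma=0\) in \(\Qb_r(X)\). If \(2r\geq n\), then also \(\tau(\Gamma)\Gamma=0\), where the integer \(\tau(\Gamma)\) is given by
\begin{equation}\label{eq:tau}
2\tau(\Gamma)=e^2-2e+2^{n-r+1}-\int h^{2r-n}(1+h)^{n+1}\cap s(\Gamma).
\end{equation}
\end{proposition}

The coefficient \(6\) is the classical count of lines through a point. The coefficient \(2e-3\) comes from secant lines, and is due to Shen for curves, to Mboro for smooth \(\Gamma\), and to Lyu for singular \(\Gamma\), always on smooth \(X\). If \(X\) has no one-cycle of degree \(1\), both coefficients are multiples of \(3\). The new relation is the last one. The number \(\tau(\Gamma)\) is a virtual count of trisecant lines through a general point of \(\Gamma\), and in that situation the term \(2^{n-r+1}\) makes it prime to \(3\) whenever \(2r>n\).

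Section~\ref{sec:collinear} constructs the families of lines that we need. Section~\ref{sec:proof} proves Theorem~\ref{intro:main}, and Section~\ref{sec:examples} gives the examples. Subvarieties are closed and integral, and we use the intersection theory of~\cite{Fulton} throughout.

\section{Collinear points on a cubic hypersurface}\label{sec:collinear}

Let \(X=\{f=0\}\subset\PP\coloneqq\PP^{n+1}_k\) be any cubic hypersurface with \(n\geq2\). This section prepares the proof of the following statement.

\begin{proposition}\label{prop:relations}
Let \(\Gamma\subset X\) be a subvariety of dimension \(r\geq1\) and degree \(e\). The following relations hold in \(\Qb_r(X)\).
\begin{enumerate}
\item \(6\Gamma=0\).
\item If \(\Gamma\) is geometrically reduced, then \((2e-3)\Gamma=0\). If in addition \(2r\geq n\), then \(\tau(\Gamma)\Gamma=0\).
\item Suppose that \(\Gamma\) is not geometrically reduced. If \(\operatorname{char}k=2\), then \(3\Gamma=0\). If \(\operatorname{char}k=3\) and \(2r\geq n\), then \(2^{n-r}\Gamma=0\).
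\end{enumerate}
\end{proposition}

Let \(\GG\) be the Grassmannian of lines in \(\PP\), with Schubert classes \(\sigma_{a,b}\) and Pl\"ucker class \(g=\sigma_1\). Let \(\cP\) be its universal line. We keep the letters \(p\) and \(q\) for the projections of \(\cP\) to \(\GG\) and \(\PP\), and for their base changes. The relative cotangent bundle \(\omega\) of \(p\) has class \(g-2h\), where \(h\) is the hyperplane class.

For \(0\leq m\leq3\), let \(H_m\to\GG\) be the \(\PP^m\)-bundle of effective divisors of degree \(m\) on lines. Let \(W_m\) be the \(m\)-fold fibre power of \(\cP\) over \(\GG\), with projections \(x_i\colon W_m\to\PP\) and classes \(h_i=x_i^*h\). The sum map \(\pi\colon W_m\to H_m\) is finite and flat of degree \(m!\). For a closed subscheme \(Y\subset\PP\), let \(H_m(Y)\subset H_m\) be the closed subscheme of divisors contained in \(Y\), and let \(W_m(Y)=\pi^{-1}H_m(Y)\).

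Let \(D\subset\cP\times_\GG H_m\) be the universal divisor. For a class \(\beta\) on \(H_m(Y)\), write \(\beta_D\) for its flat pullback to the part of \(D\) over \(H_m(Y)\). Consider the vector bundles
\[
V_m\coloneqq p_*\cO(3)(-D),\qquad K_m\coloneqq\ker\bigl(p^*V_m\twoheadrightarrow\cO(3)(-D)\bigr),
\]
of ranks \(4-m\) and \(3-m\).

\begin{lemma}\label{lem:residual}
Let \(r\geq1\) and \(\beta\in\CH_{r+3-m}(H_m(X))\). There are \(\gamma\in\CH_{r-1}(F(X))\) and \(a\in\ZZ\) such that
\begin{align}
\psi(\gamma)+q_*\bigl(c_{3-m}(K_m)\cap\beta_D\bigr)&=a\,h_X^{n-r}\quad\text{in }\CH_r(X),\label{eq:residual}\\
\deg\psi(\gamma)&=\int\sigma_{r-1}\,c_{4-m}(V_m)\cap\beta.\label{eq:degree}
\end{align}
\end{lemma}

\begin{proof}
Over \(H_m(X)\), the form \(q^*f\) is the product of the equation of \(D\) and a section \(\lambda\) of \(\cO(3)(-D)\). If \(\Lambda\) is the pseudo-divisor defined by \(\lambda\), this says that
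\begin{equation}\label{eq:Lambda}
q^*X=D+\Lambda.
\end{equation}
Viewed as a section of \(V_m\), the section \(\lambda\) vanishes exactly over \(F(X)\). Cap its localized top Chern class with \(\beta\), and let \(\gamma\) be the pushforward to \(F(X)\). Then~\eqref{eq:degree} follows from \(p_*h^r=\sigma_{r-1}\).

Factor the zero section of \(p^*V_m\) through \(K_m\). Functoriality of Gysin maps~\cite[Thm.~6.5]{Fulton} gives \(\psi(\gamma)=q_*(\Lambda\cdot w)\) in \(\CH_r(X)\), where \(w=c_{3-m}(K_m)\cap p^*\beta\). By~\eqref{eq:Lambda} and the projection formula, the left side of~\eqref{eq:residual} equals \(X\cdot q_*w\). Finally, \(q_*w\in\CH_{r+1}(\PP)\) is a multiple of the class of a linear space.
\end{proof}

The order of vanishing at a point filters \(K_m\), with quotients \(\cO(3)(-D)\otimes\omega^j\) for \(1\leq j\leq3-m\). For \(m=1\) we have \(D=H_1=\cP\) and \(\cO(-D)|_D=\omega\), so that
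\begin{equation}\label{eq:K1}
c_2(K_1)|_D=3(2g-h)(g-h),\qquad c_3(V_1)=3(g+h)(2g-h)(g-h).
\end{equation}
For \(m=2\) we have \(D=W_2\), with \(q=x_1\). The diagonal of \(W_2\) has class \(\Delta=h_1+h_2-g\), and \(\cO(D)|_D\) has class \(2h_1-g+\Delta\). Hence
\begin{equation}\label{eq:K2}
c_1(K_2)|_D=3g-2h_1-h_2.
\end{equation}
For \(m=3\) the lemma says that \(q_*\beta_D=0\) in \(\Qb_r(X)\).

We now construct the family of trisecants. The computation reduces trisecants to double points of an inner projection, in the spirit of Kleiman's iteration~\cite{Kleiman}. The use of \(s(\Gamma)\) in double point formulas for singular varieties goes back to Johnson~\cite{Johnson}.

\begin{lemma}\label{lem:trisecant}
Let \(\Gamma\subset\PP\) be a geometrically reduced subvariety of dimension \(r\), with \(n/2\leq r\leq n\). Then \(\tau(\Gamma)\) is an integer, and there is \(\beta\in\CH_r(H_3(\Gamma))\) with \(q_*\beta_D=\tau(\Gamma)[\Gamma]\).
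\end{lemma}

\begin{proof}
\emph{Step 1: the class \(\beta\).} Let \(M\) be the open subscheme of the Hilbert scheme of \(\PP\) parametrizing curvilinear subschemes of length \(3\). Let \(O\to M\) be the scheme of flags \(\xi_1\subset\xi_2\subset\xi_3\) with \(\xi_i\) of length \(i\). Over \(\bar k\), each \(\xi_3\in M\) lies in an affine chart with coordinates \((t,y)\in\mathbb A^1\times\mathbb A^n\) such that \(t\) embeds \(\xi_3\) in \(\mathbb A^1\). The subschemes with this property are given by equations
\[
a(t)=0,\qquad y=y(t),
\]
where \(a\) is a monic cubic and \(y(t)\) is a vector of polynomials of degree at most \(2\). A flag is a factorization \(a=(t-t_1)(t-t_2)(t-t_3)\). The subscheme is collinear precisely when the coefficient \(w\in\mathbb A^n\) of \(t^2\) in \(y(t)\) vanishes. Thus \(H_3\subset M\) is a regular embedding of codimension \(n\), the map \(O\to M\) is finite and flat, and the preimage of \(H_3\) is \(W_3\).

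Let \(B\subset M\) be the closure of the locus of triples of distinct points of \(\Gamma\). It has pure dimension \(3r\). Set
\[
\beta\coloneqq g^{2r-n}\cap(H_3\cdot_M[B])\in\CH_r(H_3(\Gamma)).
\]
Since \(q_*\beta_D\) is an \(r\)-cycle on \(\Gamma\), it equals \(\mu[\Gamma]\) for an integer \(\mu\). The map \(W_3\to D\) which marks \(x_1\) is finite and flat of degree \(2\), so
\[
2\mu[\Gamma]=x_{1*}\pi^*\beta=x_{1*}\bigl(g^{2r-n}\cap(W_3\cdot_O[B'])\bigr).
\]
Here \([B']\), the flat pullback of \([B]\), is the closure of the locus of ordered triples of distinct points of \(\Gamma\).

\emph{Step 2: the fibre over a general point.} We compute \(2\mu\) on the fibre of \(x_1\) over a geometric generic point \(x\) of \(\Gamma\), and extend scalars accordingly. Then \(\Gamma\) is reduced and equidimensional, and is smooth at \(x\). Let \(\widetilde\Gamma\subset\widetilde\PP\) be the blow-ups at \(x\), let \(\varepsilon\) be the exceptional divisor, and let \(\rho\colon\widetilde\PP\to\PP^n\) be the projection from \(x\). The hyperplane class of \(\PP^n\) is \(g\), and it pulls back to \(h-\varepsilon\).

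Let \(Y\) be the blow-up of \(\widetilde\PP\times\widetilde\PP\) along the diagonal, with exceptional divisor \(E\). On the fibre \(O_x\), write \(y(t)=y(t_1)+(t-t_1)(u+(t-t_2)w)\). In the coordinates (abscissa, slope) on \(\widetilde\PP\), the second and third points are
\[
(t_2,\,u)\qquad\text{and}\qquad(t_3,\,u+(t_3-t_2)w).
\]
So \((t_2,t_3,u,w)\) is a standard chart of \(Y\), and \(O_x\) is an open subscheme of \(Y\).

The diagonal of \(\PP^n\times\PP^n\) is the zero scheme of a section of \(N=\cO(1)\boxtimes T_{\PP^n}(-1)\). On \(Y\) this gives a section of \(N(-E)\). Its zero scheme is the strict transform of the smooth variety \(\widetilde\PP\times_{\PP^n}\widetilde\PP\), which is exactly \((W_3)_x\). The closure of \(B'_x\) in \(Y\) is the blow-up of \(\widetilde\Gamma\times\widetilde\Gamma\) along the diagonal. Taking \(g\) from the first factor, we obtain
\[
2\mu=\int_{\overline{B'_x}}g^{2r-n}\sum_{j=0}^nc_{n-j}(N)(-E)^j.
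\]
The class \(c_n(N)\) is that of the diagonal of \(\PP^n\), and \(\int_{\widetilde\Gamma}g^r=e-1\). So the term \(j=0\) is \((e-1)^2\). Since \(N\) restricts to \(T_{\PP^n}\) on the diagonal, \cite[Cor.~4.2.2]{Fulton} evaluates the other terms:
\begin{equation}\label{eq:double}
2\mu=(e-1)^2-\int g^{2r-n}(1+g)^{n+1}\cap s(\widetilde\Gamma).
\end{equation}

\emph{Step 3: comparison of Segre classes.} Let \(\nu\colon\widehat\Gamma\to\Gamma\) be the Nash blow-up, with Nash tangent bundle \(\mathcal T\). Separating the components of the normal cone of the diagonal gives
\[
s(\Gamma)=\nu_*\bigl(c(\mathcal T)^{-1}\cap[\widehat\Gamma]\bigr)+s',
\]
where \(s'\) comes from the components lying over the singular locus. The same formula holds for \(\widetilde\Gamma\), with the same \(s'\), with \(\widehat\Gamma\) blown up at \(x\), and with Nash bundle \(\widetilde{\mathcal T}\). The injection \(\mathcal T^\vee\to\widetilde{\mathcal T}^\vee\) has cokernel \(\Omega_\varepsilon\), so the Euler sequence on \(\varepsilon\) yields
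\[
c(\widetilde{\mathcal T})=c(\mathcal T)(1-v)(1+v)^r,\qquad v\coloneqq-\varepsilon.
\]
We have \(g=h+v\) and \(\int v^r=-1\). The product of \(v\) with \(h\), with \(s'\), or with \(c_i(\mathcal T)\) for \(i>0\) is zero. Therefore the integral in~\eqref{eq:double} minus the integral in~\eqref{eq:tau} is
\[
\int\frac{v^{2r-n}(1+v)^{n+1-r}}{1-v}=-\sum_{j=0}^{n-r}\binom{n-r+1}{j}=1-2^{n-r+1}.
\]
Substituting in~\eqref{eq:double} gives \(\mu=\tau(\Gamma)\).
\end{proof}

For instance, \(\tau=0\) for a twisted cubic in \(\PP^3\), and \(\tau=2\) for a canonical curve of genus \(4\).

Over an imperfect field, \(\Gamma\) may have no smooth point. In characteristics \(2\) and \(3\) we then use divisors concentrated at one point. Let \(m=\operatorname{char}k\in\{2,3\}\). The binary forms \(au^m+bv^m\) define a \(\PP^1\)-subbundle \(H'\subset H_m\). Over \(H'\), the divisor \(D\) projects isomorphically to \(\cP\), and \(D\to H'\) is the relative Frobenius \(\phi\colon\cP\to H'\), \(x\mapsto mx\).

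\begin{lemma}\label{lem:inseparable}
In this situation, let \(\Gamma\subset\PP\) be a subvariety of dimension \(r\) which is not geometrically reduced. There is a class \(b\) on \(H'\cap H_m(\Gamma)\) such that \(b_D\), viewed on \(q^{-1}(\Gamma)\subset\cP\), restricts to \(\bigl((m-1)!\,g^{m-1}\bigr)^{n-r}\) on the generic fibre \(\PP^n_{k(\Gamma)}\) of \(q\).
\end{lemma}

\begin{proof}
Let \(c=n+1-r\), and let \(\mathfrak p\subset R=k[z_1,\dots,z_{n+1}]\) be the prime of \(\Gamma\) in an affine chart. Put \(\mathfrak p'=\mathfrak p\cap k[z_1^m,\dots,z_{n+1}^m]\), and let \(L'\subset L\) be the two residue fields. As \(L/k\) is not separable, \(\Omega_{L/L'}=\Omega_{L/k}\) has dimension \(d>r\). Some \(d\) of the \(z_i\) form an \(m\)-basis of \(L/L'\), so they generate a copy of \(L\) in the local ring
\[
R_{\mathfrak p}/\mathfrak p'R_{\mathfrak p}=L'[z_1,\dots,z_{n+1}]/(z_i^m-a_i)_i,\qquad a_i\in L'.
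\]
This ring is thus a quotient of a polynomial ring over \(L\) in \(n+1-d<c\) variables, and its maximal ideal needs fewer than \(c\) generators. Hence \(\mathfrak p'\not\subset\mathfrak p^2R_{\mathfrak p}\). We may therefore choose forms \(f_1,\dots,f_c\) that cut out \(\Gamma\) as a scheme in an open set \(U\subset\PP\) meeting \(\Gamma\), with \(f_1\) a polynomial in the \(m\)-th powers of the coordinates.

The form \(f_1\) descends through \(\phi\) to a section of a line bundle on \(H'\). For \(i\geq2\), the form \(f_i\) gives a section of the rank \(m\) bundle \(\phi_*q^*\cO(\deg f_i)\). On the open set \(\phi(q^{-1}U)\), these sections together cut out \(H'\cap H_m(\Gamma)\). Let \(b\) be any extension of their localized top Chern class to \(H'\cap H_m(\Gamma)\).

The bundle \(\phi^*\phi_*q^*\cO(\deg f_i)\) is filtered with quotients \(\cO(\deg f_i)\otimes\omega^j\), \(0\leq j<m\). In the quotients with \(j=0\) the sections are the \(f_i\) themselves, and \(f_1,\dots,f_c\) is a regular sequence defining \(q^{-1}(\Gamma\cap U)\). So over \(U\), the class \(b_D\) is the product of the first Chern classes of the remaining quotients. On the generic fibre these are \(jg\), for \(1\leq j<m\) and \(2\leq i\leq c\).
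\end{proof}

\section{Computation of the cokernel}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
We apply Lemma~\ref{lem:residual} to classes \(\beta\) on \(H_m(\Gamma)\). The second term of~\eqref{eq:residual} is then a multiple of \(\Gamma\), and its coefficient is a degree on the generic fibre of \(q\).

For (1), take \(m=1\) and \(\beta=g^{n-2}\cap q^*[\Gamma]\). By~\eqref{eq:K1} the coefficient is \(\int_{\PP^n}6g^n=6\).

For (2), let \(B\subset H_2(\Gamma)\) be the closure of the locus of pairs of distinct points, and take \(\beta=g^{r-1}\cap[B]\). The geometric generic fibre of \([B]_D\) is the blow-up \(\widetilde\Gamma\) of \(\Gamma\) at a smooth point. On it \(h_1=0\), \(h_2=h\) and \(g=h-\varepsilon\). By~\eqref{eq:K2} the coefficient is
\[
\int_{\widetilde\Gamma}g^{r-1}(3g-h)=3(e-1)-e=2e-3.
\]
The relation \(\tau(\Gamma)\Gamma=0\) follows from Lemma~\ref{lem:trisecant}, with \(m=3\).

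For (3), use the class \(b\) of Lemma~\ref{lem:inseparable}. In characteristic \(2\), take \(\beta=g^{r-1}\cap b\). Here \(h_1=h_2=0\) on the fibre, so the coefficient is \(3\). In characteristic \(3\), take \(\beta=g^{2r-n}\cap b\). The coefficient is \(2^{n-r}\).
\end{proof}

Linear sections of \(X\) have degree \(3\). So if \(X\) has no one-cycle of degree \(1\), then
\begin{equation}\label{eq:star}\tag{\(*\)}
\parbox{0.8\textwidth}{all cycles of positive dimension on \(X\), and all zero-cycles on \(F(X)\), have degree divisible by \(3\).}
\end{equation}

\begin{corollary}\label{cor:mod}
Let \(n\geq2\) and \(r\geq1\). Then \(3\Qb_r(X)=0\). Moreover, \(\Qb_r(X)=0\) in each of the following cases:
\begin{enumerate}
\item[(a)] \(X\) has a one-cycle of degree \(1\);
\item[(b)] \(2r>n\);
\item[(c)] \(2r=n\), \(X\) is smooth, and all \(r\)-cycles have self-intersection divisible by \(3\).
\end{enumerate}
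\end{corollary}

\begin{proof}
Let \(\Gamma\subset X\) be a subvariety of dimension \(r\). If it is not geometrically reduced, there is a finite purely inseparable extension \(k'/k\) over which \(\Gamma'=(\Gamma_{k'})_{\mathrm{red}}\) is geometrically reduced. The pushforward \(\Qb_r(X_{k'})\to\Qb_r(X)\) sends \(\Gamma'\) to \(\Gamma\) times a power of \(\operatorname{char}k\). So parts (2) and (3) of Proposition~\ref{prop:relations} show, in every characteristic, that an odd number kills \(\Gamma\). Together with part (1), this gives \(3\Qb_r(X)=0\).

(a) Let \(\eta\) be a one-cycle of degree \(1\), and let \(\alpha\) be an \(r\)-cycle. No component of \(\alpha\times\eta\) lies in the diagonal, so it has a strict transform \(w\) in \(W_2(X)\). Take \(\beta=\pi_*w\). Then \(\beta_D\) is the sum of \(w\) and its transpose. Reducing~\eqref{eq:K2} modulo \(3\), we find
\[
\mathrm{pr}_{1*}\bigl((h_1-h_2)\cap(\alpha\times\eta+\eta\times\alpha)\bigr)=0\quad\text{in }\Qb_r(X).
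\]
For \(r>1\) this reads \(\alpha=0\). For \(r=1\) it reads \(\alpha+(\deg\alpha)\eta=0\). The choice \(\alpha=\eta\) then gives \(\eta=0\), and so every \(\alpha\) is zero.

(b), (c) By (a) we may assume~\eqref{eq:star}. Suppose first that \(\Gamma\) is geometrically reduced. If \(2r>n\), the integral in~\eqref{eq:tau} involves only degrees of cycles of positive dimension on \(X\). Hence
\[
2\tau(\Gamma)\equiv2^{n-r+1}\pmod 3.
\]
If \(2r=n\) and \(X\) is smooth, then \(\Gamma^2=\int c(T_X)\cap s(\Gamma)\) by~\cite[Prop.~6.1(a)]{Fulton}, and \(c(T_X)\) is a polynomial in \(h\). Thus
\begin{equation}\label{eq:self}
\Gamma^2\equiv\int s(\Gamma),\qquad 2\tau(\Gamma)\equiv2^{r+1}-\Gamma^2\pmod3.
\end{equation}
In both cases \(\tau(\Gamma)\) is prime to \(3\), so \(\Gamma=0\) in \(\Qb_r(X)\).

Now suppose that \(\Gamma\) is not geometrically reduced. In characteristic \(3\), use Proposition~\ref{prop:relations}(3). In other characteristics, \(X_{k'}\) still satisfies~\eqref{eq:star}, and in case (c) the number \(\Gamma'^2\) is still divisible by \(3\). So the preceding argument applies to \(\Gamma'\), and we push forward.
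\end{proof}

\begin{lemma}\label{lem:middle}
Let \(X\) be smooth of dimension \(n=2r\geq 2\), with no one-cycle of degree \(1\). Let \(\delta\) be an \(r\)-cycle with \(\delta^2\) prime to \(3\). Then \(\alpha\mapsto\alpha\cdot\delta\bmod 3\) vanishes on \(q_*\CH_r(P)\) and induces an isomorphism \(\Qb_r(X)\cong\ZZ/3\).
\end{lemma}

\begin{proof}
For \(\zeta\in\CH_r(P)\), the number \(q_*\zeta\cdot\delta\) is the degree of a zero-cycle on \(P\), hence of one on \(F(X)\). By~\eqref{eq:star} it is divisible by \(3\), and so is \(h_X^r\cdot\delta\). This gives a surjection \(\Qb_r(X)\to\ZZ/3\). We claim that any three \(r\)-cycles satisfy
\begin{equation}\label{eq:trilinear}
(\alpha_2\cdot\alpha_3)\alpha_1+(\alpha_1\cdot\alpha_3)\alpha_2+(\alpha_1\cdot\alpha_2)\alpha_3=0\quad\text{in }\Qb_r(X).
\end{equation}
Injectivity follows by taking \(\alpha_2=\alpha_3=\delta\).

The scheme \(W_2(X)\) is the blow-up of \(X\times X\) along the diagonal. The scheme \(W_3(X)\) is the divisor \(\Lambda\) in the \(\PP^1\)-bundle over \(W_2(X)\); it has pure dimension \(2n\), since a general secant line does not lie in \(X\). Let
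\[
z=x_1^*\alpha_1\cdot x_2^*\alpha_2\cdot x_3^*\alpha_3\cap[W_3(X)]\in\CH_r(W_3(X)).
\]
Lemma~\ref{lem:residual} for \(\beta=\pi_*z\) gives \(\sum_ix_{i*}z=0\) in \(\Qb_r(X)\). By symmetry, it remains to compute \(x_{3*}z\).

Let \(w\in\CH_n(W_2(X))\) be the pullback of \(\alpha_1\times\alpha_2\). Since \(x_{1*}w=x_{2*}w=0\), equation~\eqref{eq:Lambda} gives
\[
x_{3*}(\Lambda\cdot p^*w)=X\cdot q_*p^*w=d\,[X],\qquad d=\int\sigma_n\cap w.
\]
So \(x_{3*}z=d\alpha_3\). Now \(\sigma_n=\sum_ih_1^i(h_2-\Delta)^{n-i}\) on \(W_2\). By~\eqref{eq:star}, the monomials containing \(h_1\) or \(h_2\) contribute multiples of \(3\). The remaining one, \((-\Delta)^n\), pushes forward to minus the diagonal of \(X\times X\). Thus \(d\equiv-\alpha_1\cdot\alpha_2\) modulo \(3\), which proves~\eqref{eq:trilinear}.
\end{proof}

We turn to the linear sections. For smooth \(X\), the multiples \(2\) and \(5\) below are those of~\cite[Lem.~2.2]{Lyu}.

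\begin{lemma}\label{lem:hyperplane}
Let \(n\geq3\). The image of \(\psi\) contains
\begin{enumerate}
\item \(3h_X^{n-r}\), if \(1\leq r\leq n-1\) and \((n,r)\neq(3,2)\);
\item \(2h_X^{n-r}\), if \(1\leq r\leq n-2\) and \(X\) has a zero-cycle of degree \(1\);
\item \(5h_X\), if \(X\) has a one-cycle of degree \(1\).
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the second term of~\eqref{eq:residual} will be supported in dimension less than \(r\). Then \(\psi(\gamma)=ah_X^{n-r}\), and \(3a\) is given by~\eqref{eq:degree}.

(1) Take \(m=0\), so that \(\beta\) is any class on \(\GG\). We have \(c_4(V_0)=18\sigma_{3,1}+27\sigma_{2,2}\). By Pieri's rule, \(\sigma_{r-1}c_4(V_0)\) equals \(18\sigma_{4,1}+45\sigma_{3,2}\) for \(r=2\), and
\[
18\sigma_{r+2,1}+45\sigma_{r+1,2}+18\sigma_{r,3}\qquad\text{for }r\geq3.
\]
The class \(\sigma_{i,j}\) vanishes only when \(i>n\). In our range the surviving coefficients have greatest common divisor \(9\). By duality on \(\GG\), some \(\beta\) gives \(3a=9\).

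(2) Take \(m=1\) and \(\beta=g^{n-r-2}\cap q^*z\), where \(z\) is a zero-cycle of degree \(1\). By~\eqref{eq:K1}, \(3a=6\).

(3) Take \(m=1\), \(r=n-1\) and \(\beta=q^*\eta\), where \(\eta\) is a one-cycle of degree \(1\). Put \(y=g-h\). On \(\beta\) we have \(h^2=0\), \(\sigma_j=y^j+y^{j-1}h\) and \(\int y^nh=1\). Since \(\sigma_{n+1}=0\), also \(\int y^{n+1}=-1\). Therefore
\[
3a=\int(y^{n-2}+y^{n-3}h)(6y^3+15y^2h)=-6+21=15.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let \(X\) be a cubic hypersurface of dimension \(n\geq3\) over a field. Let \(1\leq r\leq n-1\) and \((n,r)\neq(3,2)\).
\begin{enumerate}
\item The group \(Q_r(X)\) is killed by \(3\). It is zero if \(X\) has a one-cycle of degree \(1\).
\item If \(2r>n\), then \(\Qb_r(X)=0\). If moreover \(r\leq n-2\) and \(X\) has a zero-cycle of degree \(1\), then \(Q_r(X)=0\).
\item Let \(2r=n\), and let \(X\) be smooth with no one-cycle of degree \(1\). If some \(r\)-cycle \(\delta\) has \(\delta^2\) prime to \(3\), then \(Q_r(X)=\Qb_r(X)\cong\ZZ/3\). Otherwise both conclusions of \textup{(2)} hold.
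\end{enumerate}
\end{theorem}

\begin{proof}
If \(X\) has a one-cycle of degree \(1\), it also has a zero-cycle of degree \(1\). Then \(Q_r(X)=0\) by Corollary~\ref{cor:mod}(a) and Lemma~\ref{lem:hyperplane}.

Otherwise~\eqref{eq:star} holds, and Corollary~\ref{cor:mod} and Lemma~\ref{lem:hyperplane}(1) give \(9Q_r(X)=0\). Consider the relation \(\psi(\gamma)+6\Gamma=ah_X^{n-r}\) from the proof of Proposition~\ref{prop:relations}(1). By~\eqref{eq:degree} and~\eqref{eq:K1}, \(\deg\psi(\gamma)\) is a multiple of \(3e\). Taking degrees shows that \(a\) is a multiple of \(e\), hence of \(3\). So \(6Q_r(X)=0\) as well, and (1) follows.

Part (2) and the last assertion of (3) follow from Corollary~\ref{cor:mod} and Lemma~\ref{lem:hyperplane}(1),(2). If \(\delta\) exists in (3), its self-intersection shows that \(X\) has a zero-cycle of degree \(1\). Since \(r\leq n-2\), we get \(Q_r(X)=\Qb_r(X)\), and Lemma~\ref{lem:middle} applies.
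\end{proof}

For \(r=2\) the zero-cycle is necessary on every cubic. This is an instance of the known link between indices and Euler characteristics, for which see~\cite{ELW}.

\begin{lemma}\label{lem:necessary}
If \(n\geq2\) and \(X\) has no zero-cycle of degree \(1\), then \(h_X^{n-2}\notin\operatorname{im}\psi\).
\end{lemma}

\begin{proof}
All closed points of \(X\), and hence of \(F(X)\), have degree divisible by \(3\). Let \(C\) be an integral curve in either scheme, with normalization \(C'\). Then \(2\chi(\cO_{C'})=-\deg\omega_{C'}\), so \(\chi(\cO_C)\equiv\chi(\cO_{C'})\equiv0\) modulo \(3\). Thus \(\chi\bmod3\) vanishes on coherent sheaves with support of dimension at most \(1\). By~\cite[Ex.~15.1.5]{Fulton}, the rule \([S]\mapsto\chi(\cO_S)\) defines a homomorphism \(\CH_2(X)\to\ZZ/3\), compatible with proper pushforward. It sends \(\psi[C]\) to \(\chi(\cO_{p^{-1}C})=\chi(\cO_C)=0\). The field \(k\) is infinite by Chevalley--Warning, so \(h_X^{n-2}\) is the class of a cubic surface. It is therefore sent to \(1\).
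\end{proof}

\begin{corollary}\label{cor:fourfold}
Let \(X\) be a smooth cubic fourfold. Then \(Q_2(X)=0\) if \(X\) has a one-cycle of degree \(1\), or if \(X\) has a zero-cycle of degree \(1\) and all two-cycles have self-intersection divisible by \(3\). In all other cases \(Q_2(X)\cong\ZZ/3\).
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}(1),(3) with Lemma~\ref{lem:necessary}.
\end{proof}

\begin{remark}
Both extra conditions in Theorem~\ref{thm:main}(2) are needed. Pairs consisting of a cubic form and a line on which it vanishes form a vector bundle over \(\GG\). So for the generic cubic, \(\CH_*(F(X))\) is generated by Schubert classes. All cylinders then have degree divisible by \(9\), and \(h_X^{n-r}\) is not one of them. For the generic cubic through a fixed point, the only further generators are supported on the lines through that point, which form a family of dimension \(n-3\). Hence \(Q_{n-1}(X)\neq0\) for this cubic.
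\end{remark}

\section{Cubics with non-surjective cylinder maps}\label{sec:examples}

In this section all fields have characteristic zero.

\begin{theorem}\label{thm:examples}
Suppose that \(1\leq r\leq3\) and \(n\geq2r\), or that \(r\geq4\) and \(n\geq\binom{r+3}{3}-2\). Then there is a smooth cubic \(n\)-fold \(X\) with a rational point such that \(\Qb_r(X)\neq0\). For \(r=1\) and \(n\geq3\), one can arrange that \(\Qb_1(X)\) is infinite.
\end{theorem}

For a cubic hypersurface of any dimension \(n\geq0\), put
\[
J(X)\coloneqq q_*\CH_*(P)+3\,\CH_*(X)+\sum_j\ZZ\cdot h_X^j,\qquad A_*(X)\coloneqq\CH_*(X)/J(X).
\]
The group \(A_r(X)\) is a quotient of \(\Qb_r(X)\). The subgroup \(J(X)\) is stable under multiplication by \(h\) and under specialization~\cite[\S20.3]{Fulton}. We detect elements of \(A_r(X)\) by the standard method of restriction to fixed points in equivariant Chow groups~\cite{EG,Brion}.

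Let a split torus \(T\), with character group \(\widehat T\), act diagonally on the coordinates of \(\PP\). Put \(G=T[3]\) and \(S=\operatorname{Sym}_{\mathbb F_3}(\widehat T/3)\). If \(G\) acts trivially on \(Y\), then \(\CH^G_*(Y)/3=\CH_*(Y)\otimes S\). Let \(f_1,\dots,f_c\) be cubic forms which are \(T\)-eigenvectors fixed by \(G\), and let \(Z\) be their common zero scheme. Then \(G\) acts on
\[
X=\{t_1f_1+\dots+t_cf_c=0\}\quad\text{over }k(t_1,\dots,t_c).
\]
Let \(\iota\colon\PP_0\hookrightarrow\PP\) be the subspace where the coordinates not fixed by \(G\) vanish. Assume that \(X_0=X\cap\PP_0\) is a hypersurface of \(\PP_0\) and contains all \(G\)-fixed points of \(X\).

\begin{lemma}\label{lem:equivariant}
Let \(\Gamma\) be a \(T\)-stable \(r\)-cycle on \(Z\) which vanishes in \(A_r(X)\). Then there is \(\zeta\in\widehat T\cdot\CH^T_{r+1}(Z)\) such that \(\iota^!(\Gamma-\zeta)=0\) in \(A_*(X_0)\otimes S\).
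\end{lemma}

\begin{proof}
Let \(\mathcal X\subset\PP\times\mathbb A^c\) be the total space of the family. Let \(T\) act on \(\mathbb A^c\) so that \(\sum t_if_i\) is invariant. Define \(J(\mathcal X)\) as above, using the relative universal line. Define \(J^T(\mathcal X)\) and \(J^G(X)\) likewise, allowing polynomials in the characters as coefficients.

Spreading out gives \([\Gamma\times\mathbb A^c]-v\in J(\mathcal X)\), where the cycle \(v\) lies over a hypersurface \(\{\varphi=0\}\subset\mathbb A^c\). The limit of \(v\) under a one-parameter subgroup of \(T\) is rationally equivalent to \(v\), is stable under that subgroup, and lies over the zero set of an initial form of \(\varphi\). Treating the factors of \(T\) in turn, we may assume that \(v\) is \(T\)-stable.

We have \(\CH_*(\mathcal X)=\CH_*^T(\mathcal X)/\widehat T\cdot\CH_*^T(\mathcal X)\). This is~\cite[\S2.3]{Brion}; it holds over any field, because a \(T\)-torsor is a fibre product of complements of zero sections in line bundles. Hence
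\[
[\Gamma\times\mathbb A^c]-v\in J^T(\mathcal X)+\widehat T\cdot\CH^T_{r+c+1}(\mathcal X).
\]
The complement of \(Z\times\mathbb A^c\) in \(\mathcal X\) is an equivariant vector bundle over \(\PP\setminus Z\). So \(\CH^T_*(\mathcal X)\) is generated by \(J^T(\mathcal X)\) and the classes coming from \(Z\). Now restrict to \(G\), which acts trivially on \(\mathbb A^c\), and pass to the generic fibre. The cycle \(v\) disappears, and we get \(\Gamma-\zeta\in J^G(X)\) with \(\zeta\) as in the statement.

It remains to see that \(\iota^!\) sends \(J^G(X)\) to zero in \(A_*(X_0)\otimes S\). Only the classes \(q_*\alpha\) with \(\alpha\in\CH_*^G(P)\) need an argument. Embed \(P\) in a projectivized representation of \(G\), and stratify \(P\setminus P^G\) by the vanishing of eigencoordinates. On each stratum some ratio of coordinates is a unit with nontrivial character, so this character kills the equivariant Chow group of the stratum. Hence there is a product \(\theta\) of nontrivial characters such that \(\theta\alpha\) comes from \(P^G\). A \(G\)-stable line in \(X\) is spanned by fixed points, so \(P^G\) is supported on the universal line of \(X_0\). By the self-intersection formula, \(\theta\,\iota^!q_*\alpha\) vanishes in \(A_*(X_0)\otimes S\). This module is free over the domain \(S\), so we may cancel \(\theta\).
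\end{proof}

\begin{lemma}\label{lem:raise}
Let \(Y=\{f=0\}\) be a smooth cubic over \(k\), and let \(z\) be a new variable. Then \(X=\{t_1f+t_2z^3=0\}\) is smooth over \(k(t_1,t_2)\), and the inclusion of the hyperplane section \(z=0\) induces an injection \(A_r(Y)\to A_r(X)\) for all \(r\geq0\).
\end{lemma}

\begin{proof}
Smoothness is clear. Let \(T=\mathbb G_m\) scale \(z\), so that \(Z_{\mathrm{red}}=Y\) and \(S=\mathbb F_3[\xi]\). Since \(X_0\) is a purely transcendental base change of \(Y\), we have \(A_*(X_0)=A_*(Y)\). On classes supported on \(Z\), the map \(\iota^!\) is multiplication by \(h+\xi\), for a suitable sign of \(\xi\). If \(\Gamma\) vanishes in \(A_r(X)\), Lemma~\ref{lem:equivariant} gives \((h+\xi)(\Gamma-\xi\zeta')=0\) in \(A_*(Y)[\xi]\) for some \(\zeta'\). As \(h+\xi\) is monic in \(\xi\), it follows that \(\Gamma=\xi\zeta'\). Hence \(\Gamma=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
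We prove the assertions with \(A_r\) in place of \(\Qb_r\). By Lemma~\ref{lem:raise}, it suffices to treat the smallest \(n\) in each case.

\emph{The case \(r\leq3\), \(n=2r\).} Let \(L/\mathbb Q\) be a cubic field. Let \(V\subset\PP^7_{\mathbb Q}\) be the Weil restriction of \(\PP^1_L\), in its Segre embedding as a form of \((\PP^1)^3\). The Galois group permutes the three factors transitively, so every curve on \(V\) has degree divisible by \(3\). We choose \(\Gamma\subset\PP^{2r+1}_{\mathbb Q}\) as follows.
\begin{itemize}
\item For \(r=1\), it is a twisted cubic.
\item For \(r=2\), take a general hyperplane section of \(V\) through two general rational points. It is a sextic del Pezzo surface. Let \(\Gamma\) be its projection from a general rational point of the line joining the two points.
\item For \(r=3\), it is \(V\).
\end{itemize}
Let \(X\) be the generic cubic containing \(\Gamma\). For \(r=1,3\), the variety \(\Gamma\) is smooth, is cut out by quadrics, and has dimension less than its codimension. So \(X\) is smooth by Bertini's theorem. For \(r=2\), Hassett~\cite[\S\S1.2, 1.3, 2.1]{Hassett} shows that the projection only identifies the two points, that \(\Gamma\) is cut out by cubics, that \(X\) is smooth, and that \(\Gamma^2=20\).

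As in the proof of Lemma~\ref{lem:equivariant}, the group \(\CH_*(X)\) is generated by the \(h_X^j\) and by \(\CH_*(\Gamma)\). Hence \(X\) has no one-cycle of degree \(1\). It has a rational point, because \(\Gamma\) does. For \(r=1,3\), formula~\eqref{eq:self} gives \(\Gamma^2\equiv(-2)^r\) modulo \(3\). In all three cases Lemma~\ref{lem:middle} shows that \(\Gamma\neq0\) in \(A_r(X)\).

\emph{The case \(r\geq4\), \(n+2=\binom{r+3}{3}\).} Let \(\Gamma\) be the third Veronese image of \(\PP^r\). Its coordinates are \(y_i=s_i^3\) and \(x_\alpha=s^\alpha\), where \(s^\alpha\) runs over the other cubic monomials in \(s_0,\dots,s_r\). Let \(T=\mathbb G_m^{r+1}\) scale the \(s_i\), with characters \(\xi_i\), and put
\[
X=\Bigl\{\sum_\alpha t_\alpha(x_\alpha^3-y^\alpha)=0\Bigr\}\supset\Gamma.
\]
Then \(X_0=\{\sum t_\alpha y^\alpha=0\}\subset\PP^r\) is the generic cubic through the coordinate points \(o_0,\dots,o_r\). It is smooth, and therefore so is \(X\). The \(G\)-characters \(\chi_\alpha\) of the \(x_\alpha\) are nontrivial and pairwise distinct, and the corresponding coordinate points are not on \(X\). So \(X^G=X_0\). The base locus \(Z\) is finite over \(\PP^r\), so \(\CH^T_{r+1}(Z)=0\).

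Suppose that \(\Gamma=0\) in \(A_r(X)\). Lemma~\ref{lem:equivariant} then gives \(\iota^!\Gamma=0\). The scheme \(\Gamma\cap\PP_0\) consists of the reduced points \(o_i\), and the local coordinates \(s_j/s_i\) at \(o_i\) have characters \(\xi_j-\xi_i\). By the excess intersection formula,
\[
0=\iota^!\Gamma=\pm\Bigl(\prod_\alpha\chi_\alpha\Bigr)\sum_{i=0}^r\frac{[o_i]}{\prod_{j\neq i}(\xi_j-\xi_i)}\quad\text{in }A_0(X_0)\otimes S.
\]
So the sum vanishes over the fraction field of \(S\). Its residue along \(\xi_0=\xi_1\) shows that \([o_0]=[o_1]\) in \(A_0(X_0)\).

Consider the variety of tuples \((f,v_0,\dots,v_r)\), where \(f\) is a nonsingular cubic form in \(r+1\) variables and the \(v_i\) are nonzero vectors with \(f(v_i)=0\). It is smooth and geometrically irreducible. Its generic member is a base change of \((X_0,o_0,\dots,o_r)\). By specialization, any two rational points on any smooth cubic \(Y\subset\PP^r\) have the same class in \(A_0(Y)\). This is false. Indeed, three rational points in \(\PP^1\) form a cubic with \(A_0=\mathbb F_3^3/(1,1,1)\), and their classes remain distinct after \(r-1\) applications of Lemma~\ref{lem:raise}. Thus \(\Gamma\neq0\) in \(A_r(X)\).

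\emph{An infinite cokernel.} The case \(r=1\) and Lemma~\ref{lem:raise} give a smooth cubic threefold \(X\) over a field \(K\), a smooth hyperplane section \(Y\), and a twisted cubic \(C\subset Y\) which is nonzero in \(A_1(X)\). A general \(C'\in|2h_Y-C|\) is a twisted cubic with \(C'=-C\) in \(A_1(X)\). The space of twisted cubics on a smooth cubic threefold is geometrically irreducible~\cite{HRS}. Its smooth locus \(H\) contains \(C\) and \(C'\), since their normal bundles are extensions of line bundles of degrees \(3\) and \(1\).

Over \(K_m=K(H^m)\) we have \(m\) generic twisted cubics \(C_1,\dots,C_m\). A relation \(\sum a_iC_i=0\) in \(A_1(X_{K_m})\) specializes to \(\sum\pm a_i=0\) in \(\mathbb F_3\), for every choice of signs. So all \(a_i\) vanish. Chow groups commute with the increasing union \(K_\infty=\bigcup_mK_m\), and therefore \(A_1(X_{K_\infty})\) is infinite.
\end{proof}

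\end{document}
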